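# A short proof of the compactness criterion for composition operators on Bergman spaces of Dirichlet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kouroupis and Perfekt characterized the compact composition operators of characteristic zero on Bergman spaces of Dirichlet series by the decay of a weighted mean counting function. We give a short, self-contained proof. It also proves boundedness and includes the Hardy space theorem of Brevig and Perfekt. The main step is to identify the counting function, at the outset, with a moment of a measure obtained by averaging over the infinite torus.

## 1. Introduction

Write $\mathbb C_\theta=\{\operatorname{Re}s>\theta\}$, $\Omega=\mathbb C_{1/2}$ and $\delta(w)=\operatorname{Re}w-\frac12$. The space $\mathcal D_{-a}$ consists of the Dirichlet series $f(s)=\sum c_nn^{-s}$ with
$$\|f\|^2=|c_1|^2+\sum_{n\ge2}|c_n|^2(\log n)^{-a}<\infty .$$
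It is a Bergman space for $a>0$ and the Hardy space $\mathcal H^2$ for $a=0$. By Cauchy–Schwarz, its elements are holomorphic in $\Omega$, and point evaluations there are bounded.

Let $\mathfrak G_0$ be the class of Dirichlet series $\varphi$ that converge uniformly on $\mathbb C_\sigma$ for every $\sigma>0$ and map $\mathbb C_0$ into $\Omega$. These are the Gordon–Hedenmalm symbols of characteristic zero. Put $C_\varphi f=f\circ\varphi$ and $\nu=\varphi(+\infty)$. For $w\ne\nu$, counting solutions with multiplicity, define
$$M_b(w,\sigma,T)=\frac\pi T\sum_{\substack{\varphi(s)=w\\ \operatorname{Re}s>\sigma,\ |\operatorname{Im}s|<T}}(\operatorname{Re}s)^b,\qquad M_b(w)=\lim_{\sigma\to0^+}\lim_{T\to\infty}M_b(w,\sigma,T).\tag{1}$$

**Theorem.** *Let $\varphi\in\mathfrak G_0$ and $a\ge0$. Then $M_{1+a}$ is finite on $\Omega\setminus\{\nu\}$, and $C_\varphi$ is bounded on $\mathcal D_{-a}$. It is compact if and only if*
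$$\lim_{\operatorname{Re}w\to\frac12^+}\frac{M_{1+a}(w)}{(\operatorname{Re}w-\frac12)^{1+a}}=0.\tag{2}$$

The limit in (2) is uniform in $\operatorname{Im}w$. Lemma 1 shows that $M_b(w)$ has the same value whether the inner limit in (1) is read as an upper or a lower limit, which is all the proof needs. For completeness, the appendix shows that the inner limit exists for every $\sigma>0$.

### Previous results

Boundedness is due to Gordon and Hedenmalm [GH] for $a=0$ and to Bailleul and Brevig [BB] for $a>0$. The compactness criterion is due to Brevig and Perfekt [BP, Theorem 1.4] for $a=0$ and to Kouroupis and Perfekt [KP, Theorem 1.3] for $a>0$.

The proof in [KP] is the only one I know for $a>0$. It rests on [BP] and on Jessen and Tornehave's work on the mean motion problem [JT]. Some ingredients have since been revisited. Bayart and Kouroupis [BK] prove a Littlewood-type inequality using Green's functions. The papers [BKP] and [An] develop Jensen's formula for the mean counting function through Littlewood's argument principle.

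### What is new

The contribution is the proof, which uses no result from these papers. We never pass the limit $T\to\infty$ through an integral in $w$. The estimates on growing half-strips that justify this step in [BP] and [KP] therefore become unnecessary.

| Step | In [KP] | Here |
|---|---|---|
| Existence of $M_b$ | [JT, Theorem 31], and a zero count using conformal maps and Koebe's theorem | Hurwitz and Kronecker–Weyl |
| Change of variables | The limit interchange of [BP] and generalized dominated convergence | Tonelli |
| Submean inequality | Comparison with Nevanlinna counting functions on half-strips | Jensen's formula, giving constant $1$ |
| Decay in $\operatorname{Im}w$ | The Littlewood inequality of [BP] and a hyperbolic Schwarz lemma | The same formula and Harnack's inequality |
| Test functions | Asymptotics of reproducing kernels | A block of the harmonic series |

Several ideas are borrowed. The overall scheme is Shapiro's [Sh], as adapted in [BP] and [KP]. A torus average for $M_b$ appears in [KP, §4.2], where it is deduced from the existence theory; we reverse that order. Littlewood–Paley formulas averaged over the torus go back to [Ba]. Lemma 3 is a form of Jessen's formula [Je], and the logarithmic average in it was studied in [BP]. Treating such formulas by distributions is standard for almost periodic divisors; see [FR].

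Below, $c$ and $C$ denote positive constants depending only on $\varphi$ and $a$.

## 2. Preliminaries

### Vertical limits

Let $\mathbb T^\infty$ be the compact group of completely multiplicative functions $\chi:\mathbb N\to\mathbb T$, with coordinates $\chi(p)$ for $p$ prime. Let $\mathbb E$ denote integration against its Haar probability measure, and put $\chi_t(n)=n^{-it}$. The Kronecker–Weyl theorem says that
$$\lim_{T\to\infty}\frac1{2T}\int_{-T}^TF(\chi_t)\,dt=\mathbb EF,\qquad F\in C(\mathbb T^\infty).\tag{3}$$
(Check it for $F=\chi(m)\overline{\chi(n)}$ and apply Stone–Weierstrass.) In particular, the $\chi_t$ are dense.

Let $\mathcal A$ be the algebra of functions on $\mathbb C_0$ that are uniform limits of Dirichlet polynomials on every $\mathbb C_\sigma$, $\sigma>0$. It contains $\varphi$, and by Cauchy's estimates it is closed under differentiation.

Given $g\in\mathcal A$, replace $n^{-s}$ by $\chi(n)n^{-s}$ in the approximating polynomials. By density of the $\chi_t$, the new polynomials converge uniformly on each $\mathbb T^\infty\times\mathbb C_\sigma$. Their limit $g_\chi(s)$ is the unique continuous function of $(\chi,s)$ with $g_{\chi_t}(s)=g(s+it)$. It is holomorphic in $s$, and $g_\chi(s+it)=g_{\chi\chi_t}(s)$.

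The functions $\chi\mapsto\chi(n)$ are orthonormal. Hence the coefficients of the polynomials converge to a sequence $(b_n)$ in $\ell^2$ with weight $n^{-2\sigma}$, for every $\sigma>0$. It follows that $g(s)=\sum b_nn^{-s}$ on $\Omega$ and that
$$\mathbb Eg_\chi(s)=b_1,\qquad \mathbb E|g_\chi(s)|^2=\sum_{n\ge1}|b_n|^2n^{-2\operatorname{Re}s}\qquad(s\in\mathbb C_0).\tag{4}$$

### Harnack's inequality

By (4), $\delta(\nu)=\mathbb E\,\delta(\varphi_\chi(1))$. This is positive, since the integrand is continuous and positive on a dense set. Put $\rho=\delta(\nu)/2$, and choose $R>0$ with $\delta(\varphi(s))\ge\rho$ for $\operatorname{Re}s\ge R$.

Apply Harnack's inequality to the positive harmonic function $\delta\circ\varphi$ in the disc $D(R+it,R)$. It gives $\delta(\varphi(\sigma+it))\ge\rho\sigma/(2R)$ for $0<\sigma\le R$. With $\kappa=\rho/(2R)$, density of the $\chi_t$ yields
$$\delta(\varphi_\chi(s))\ge\min(\kappa\operatorname{Re}s,\ \rho)\qquad(\chi\in\mathbb T^\infty,\ s\in\mathbb C_0).\tag{5}$$

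For $\sigma>0$, the bounded set $\varphi(\mathbb C_\sigma)$ therefore lies in a closed disc inside $\Omega$. If $f$ is holomorphic on $\Omega$, its Taylor series converges uniformly on that disc. Thus $f\circ\varphi\in\mathcal A$, and $(f\circ\varphi)_\chi=f\circ\varphi_\chi$.

## 3. The counting measure

Fix a smooth function $k\ge0$, supported in $[-1,1]$, with $\int k=1$. For $w\in\mathbb C\setminus\{\nu\}$ and a function $h$ on $(0,\infty)$, put
$$Z_h(\chi,w)=\sum_{\varphi_\chi(s)=w}h(\operatorname{Re}s)\,k(\operatorname{Im}s).$$
As $\operatorname{Re}s\to\infty$, we have $\varphi_\chi(s)\to\nu$ uniformly. So $\varphi_\chi-w$ is never identically zero, and the real parts of its zeros are bounded above independently of $\chi$.

If $h\in C_c(0,\infty)$, Hurwitz's theorem shows that **$Z_h$ is continuous in $(\chi,w)$**. By the Riesz representation theorem, there is a positive Radon measure $\mu_w$ on $(0,\infty)$, with bounded support, such that
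$$\int h\,d\mu_w=2\pi\,\mathbb EZ_h(\chi,w).\tag{6}$$
By monotone convergence, (6) holds for every continuous $h\ge0$.

**Lemma 1.** *For $b\in\mathbb R$ and $w\neq\nu$, we have $M_b(w)=\int x^b\,d\mu_w(x)$, possibly infinite.*

*Proof.* We have $Z_h(\chi_t,w)=\sum_{\varphi(s)=w}h(\operatorname{Re}s)k(\operatorname{Im}s-t)$. Thus, for $h\ge0$ and $T>1$,
$$\int_{-T+1}^{T-1}Z_h(\chi_t,w)\,dt\le\sum_{\substack{\varphi(s)=w\\|\operatorname{Im}s|<T}}h(\operatorname{Re}s)\le\int_{-T-1}^{T+1}Z_h(\chi_t,w)\,dt.\tag{7}$$
If also $h\in C_c(0,\infty)$, then (3) and (6) show that $\pi/T$ times the middle sum tends to $\int h\,d\mu_w$.

Squeeze $x^b\mathbf 1_{(\sigma,\infty)}(x)$ between such functions; values at large $x$ play no role. This gives
$$\int_{(\sigma,\infty)}x^b\,d\mu_w\le\liminf_{T\to\infty}M_b(w,\sigma,T)\le\limsup_{T\to\infty}M_b(w,\sigma,T)\le\int_{[\sigma,\infty)}x^b\,d\mu_w .$$
Both ends tend to $\int x^b\,d\mu_w$ as $\sigma\to0^+$. ∎

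From now on fix $a\ge0$. Write $M=M_{1+a}$ and
$$I(f)=\int_\Omega|f'|^2M\,dA .$$

**Lemma 2.** *For $f$ holomorphic on $\Omega$, the following identity holds in $[0,\infty]$:*
$$\|f\circ\varphi\|^2=|f(\nu)|^2+\frac{2^{1+a}}{\pi\Gamma(2+a)}\,I(f).$$

*Proof.* Write $f\circ\varphi=\sum b_nn^{-s}$, so that $b_1=f(\nu)$, and take $h(x)=x^{1+a}$. We use Tonelli's theorem, the non-injective change of variables $w=\varphi_\chi(\sigma+it)$, and (4) for $(f\circ\varphi)'$:
$$\begin{aligned}
I(f)&=2\pi\,\mathbb E\int_\Omega|f'(w)|^2Z_h(\chi,w)\,dA(w)\\
&=2\pi\int_0^\infty\!\!\int_{\mathbb R}\mathbb E|(f\circ\varphi_\chi)'(\sigma+it)|^2\,k(t)\,\sigma^{1+a}\,dt\,d\sigma\\
&=2\pi\sum_{n\ge2}|b_n|^2(\log n)^2\int_0^\infty n^{-2\sigma}\sigma^{1+a}\,d\sigma\\
&=\frac{\pi\Gamma(2+a)}{2^{1+a}}\sum_{n\ge2}|b_n|^2(\log n)^{-a}.\qquad ∎
\end{aligned}$$

**Lemma 3 (Jensen's formula).** *For $\sigma>0$ and $w\in\mathbb C\setminus\{\nu\}$,*
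$$N_\sigma(w):=\int(x-\sigma)^+\,d\mu_w(x)=\mathbb E\log|\varphi_\chi(\sigma)-w|-\log|\nu-w|.$$
*Moreover, $N_\sigma$ is subharmonic on $\mathbb C\setminus\{\nu\}$.*

*Proof.* Let $U(s,w)=\mathbb E\log|\varphi_\chi(s)-w|$. It is the decreasing limit, as $m\to\infty$, of the continuous functions $\mathbb E\max(\log|\varphi_\chi(s)-w|,-m)$. These are subharmonic in each variable, so the second assertion follows from the first.

Fix $w$. By invariance of Haar measure, $U(s,w)=J(\operatorname{Re}s)$ for some function $J$, and $J(\sigma)\to\log|\nu-w|$ as $\sigma\to\infty$. A subharmonic function that depends only on $\operatorname{Re}s$ and is not identically $-\infty$ is finite and convex. Hence $J$ is continuous.

The distribution $\frac1{2\pi}\Delta\log|\varphi_\chi-w|$ is the counting measure of the zeros of $\varphi_\chi-w$. Test it against $h(\sigma)k(t)$, where $h\in C_c^\infty(0,\infty)$, and average over $\chi$:
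$$\int h\,d\mu_w=\iint J(\sigma)\big(h''(\sigma)k(t)+h(\sigma)k''(t)\big)\,dt\,d\sigma=\int Jh''\,d\sigma .$$
Fubini's theorem applies because $J$ is locally bounded and the logarithm is locally bounded above, uniformly in $\chi$.

Thus $J''=\mu_w$. The continuous function $\sigma\mapsto N_\sigma(w)$ has the same second derivative and vanishes for large $\sigma$. So $J(\sigma)-N_\sigma(w)$ is affine and tends to $\log|\nu-w|$ at infinity. It therefore equals that constant. ∎

**Lemma 4.**

*(i) If $D=D(w,r)$ has closure in $\Omega\setminus\{\nu\}$, then $\pi r^2M(w)\le\int_DM\,dA$.*

*(ii) $M$ is finite on $\Omega\setminus\{\nu\}$, and*
$$M(w)\le C\,\frac{\delta(w)^{1+a}}{1+(\operatorname{Im}w)^2}\qquad\text{for }0<\delta(w)<\rho .$$

*Proof.* (i) Each $N_\sigma$ satisfies the submean inequality. If $a=0$, then $N_\sigma$ increases to $M$ as $\sigma\to0^+$. If $a>0$, then $x^{1+a}=a(1+a)\int_0^\infty(x-\sigma)^+\sigma^{a-1}d\sigma$, so
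$$M=a(1+a)\int_0^\infty N_\sigma\,\sigma^{a-1}\,d\sigma .$$
In both cases $M$ inherits the inequality.

(ii) Let $w^*=1-\overline w$ be the reflection of $w$ in $\partial\Omega$. For $z\in\Omega$,
$$|z-w^*|^2=|z-w|^2+4\delta(z)\delta(w)\ge|z-w|^2 .$$
No $\varphi_\chi$ takes the value $w^*$, so $\mu_{w^*}=0$. Lemma 3 at $w^*$ gives
$$\mathbb E\log|\varphi_\chi(\sigma)-w|\le\mathbb E\log|\varphi_\chi(\sigma)-w^*|=\log|\nu-w^*|.$$
Now apply Lemma 3 at $w$ and let $\sigma\to0^+$:
$$M_1(w)\le\log\frac{|\nu-w^*|}{|\nu-w|}=\frac12\log\Big(1+\frac{4\delta(\nu)\delta(w)}{|\nu-w|^2}\Big)\le\frac{2\delta(\nu)\delta(w)}{|\nu-w|^2}.$$
Since $\mu_w$ has bounded support, $M(w)$ is finite too.

If $\delta(w)<\rho$, then (5) shows that $\mu_w$ is carried by $(0,\delta(w)/\kappa]$. Hence $M(w)\le(\delta(w)/\kappa)^aM_1(w)$. For these $w$ we also have
$$|\nu-w|^2\ge\rho^2+(\operatorname{Im}w-\operatorname{Im}\nu)^2\ge c\,\big(1+(\operatorname{Im}w)^2\big),$$
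and the estimate follows. ∎

## 4. Proof of the theorem

For real $N\ge1$, let $Q_N$ be the orthogonal projection of $\mathcal D_{-a}$ onto the series $\sum_{n>N}c_nn^{-s}$. For $0<r\le\rho$, define
$$\lambda_N=\sup\{I(f):f=Q_Nf,\ \|f\|\le1\},\qquad \varepsilon(r)=\sup_{0<\delta(w)<r}\frac{M(w)}{\delta(w)^{1+a}} .$$
By Lemma 4(ii), $\varepsilon(r)$ is finite. We shall prove two estimates:
$$\lambda_N\le C\sqrt{\varepsilon(r)}+C\sum_{n>N}\frac{(\log n)^{2+a}}{n^{1+2r}},\tag{8}$$
$$\frac{M(w)}{\delta(w)^{1+a}}\le C\,\lambda_{\exp(1/\delta(w))}\qquad\text{when }\delta(w)>0\text{ is small enough}.\tag{9}$$

These imply the theorem. By (8), $\lambda_1<\infty$. Since $I(f)=I(Q_1f)$, Lemma 2 shows that $C_\varphi$ is bounded.

The operator is compact if and only if $\|C_\varphi Q_N\|\to0$. The norm of evaluation at $\nu$ on the range of $Q_N$ tends to $0$. So by Lemma 2, compactness is equivalent to $\lambda_N\to0$. If (2) holds, then $\lambda_N\to0$ by (8), on letting first $N\to\infty$ and then $r\to0$. Conversely, if $\lambda_N\to0$, then (9) gives (2).

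### Proof of (8)

We first prove the local embedding inequality of [HLS], following [Br]. Suppose that $g=\sum\gamma_nn^{-s}$ converges absolutely on $\operatorname{Re}s=\frac12$. The identity $\frac1\pi\int e^{iut}(1+t^2)^{-1}dt=e^{-|u|}$ and the inequality $2xy\le x^2+y^2$ give, for every real $\tau$,
$$\frac1\pi\int_{\mathbb R}\frac{|g(\frac12+i\tau+it)|^2}{1+t^2}\,dt\le\sum_{m,n}\frac{|\gamma_m||\gamma_n|\sqrt{mn}}{\max(m,n)^2}\le\sum_nn|\gamma_n|^2\sum_m\frac1{\max(m,n)^2}\le2\sum_n|\gamma_n|^2 .$$

Now let $f=\sum_{n>N}c_nn^{-s}$ with $\|f\|\le1$. Apply this inequality to $g=f'(\cdot+x)$, and integrate over $x>0$ against $x^{1+a}dx$. For the half-strips $S_j=\{w\in\Omega:j\le\operatorname{Im}w<j+1\}$, $j\in\mathbb Z$, we obtain
$$\int_{S_j}|f'|^2\delta^{1+a}\,dA\le4\pi\sum_{n>N}|c_n|^2(\log n)^2\int_0^\infty n^{-2x}x^{1+a}\,dx\le C .$$
By Lemma 4(ii) and the definition of $\varepsilon(r)$,
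$$\int_{0<\delta<r}|f'|^2M\,dA\le C\sum_{j\in\mathbb Z}\min\Big(\varepsilon(r),\frac1{1+j^2}\Big)\le C\sqrt{\varepsilon(r)} .$$

If $\delta(w)\ge r$ and $n\ge2$, then $|n^{-w}|\le n^{-1/2-r}\,2^{r-\delta(w)}$. By Cauchy–Schwarz,
$$|f'(w)|^2\le C\,|2^{-w}|^2\sum_{n>N}\frac{(\log n)^{2+a}}{n^{1+2r}} .$$
It remains to check that $\int_\Omega|2^{-w}|^2M\,dA<\infty$. Since $|2^{-\varphi_\chi}|\le1$, letting $\operatorname{Re}s\to0$ in (4) shows that $2^{-\varphi}$ has square-summable coefficients. As $a\ge0$, it belongs to $\mathcal D_{-a}$. Lemma 2 then gives $I(2^{-s})<\infty$, which proves (8).

### Proof of (9)

Let $x=\delta(w)<\rho$ and $N=e^{1/x}$. Put
$$f(s)=\sum_{N<n\le N^2}n^{-1/2+i\operatorname{Im}w}\,n^{-s},\qquad H=\sum_{N<n\le N^2}\frac1n .$$
In these sums $1/x\le\log n\le2/x$, so $\|f\|^2\le x^aH$. For small $x$ we also have $H\ge1/(2x)$.

The closure of $D=D(w,x/2)$ lies in $\Omega\setminus\{\nu\}$. For $z\in D$ and $n$ as above, $|\operatorname{Im}(z-w)|\log n\le1$ and $\delta(z)\log n\le3$. Hence
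$$-\operatorname{Re}f'(z)=\sum_{N<n\le N^2}\frac{\log n}{n^{1+\delta(z)}}\cos\big(\operatorname{Im}(z-w)\log n\big)\ge\frac{\cos1}{e^3}\cdot\frac Hx .$$
By Lemma 4(i),
$$I(f)\ge cH^2x^{-2}\int_DM\,dA\ge cH^2M(w).$$
Therefore $\lambda_N\ge I(f)/\|f\|^2\ge cHx^{-a}M(w)\ge c\,x^{-1-a}M(w)$. This proves (9), and with it the theorem. ∎

## Appendix. The inner limit exists for every $\sigma$

Nothing in this appendix is used above. The proof of Lemma 1 already gives the inner limit in (1), except at the countably many atoms of $\mu_w$. We now remove that exception. The result is due to [JT] for $b=0$ and to [KP, Theorem 1.1] in general. Using analyticity in the torus variables is an idea of [JT].

**Proposition.** *For all $b\in\mathbb R$, $\sigma>0$ and $w\ne\nu$,*
$$\lim_{T\to\infty}M_b(w,\sigma,T)=\int_{(\sigma,\infty)}x^b\,d\mu_w(x).$$

*Proof.* Let $h(x)=x^b\mathbf 1_{(\sigma,\infty)}(x)$. The function $Z_h(\cdot,w)$ has a continuous majorant, and (6) holds for $h$ by monotone convergence. By the portmanteau theorem, (3) extends to bounded Borel functions that are continuous almost everywhere. In view of (7), it suffices to show that $Z_h(\cdot,w)$ is continuous almost everywhere. By Hurwitz's theorem, it is continuous at $\chi$ if the zeros of $\varphi_\chi-w$ on the segment $\sigma+i[-1,1]$ stay on the line $\operatorname{Re}s=\sigma$ under small perturbations of $\chi$.

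The function
$$G_\chi(s)=(\varphi_\chi(s)-w)\,\overline{(\varphi_\chi(2\sigma-\overline s)-w)}$$
is holomorphic in $0<\operatorname{Re}s<2\sigma$, and its zero set is symmetric about that line. Cover $\mathbb T^\infty$ by finitely many open sets $V$, each a product of arcs and circles, with the following property. There is a closed rectangle $K$ in the strip, containing the segment in its interior, such that $G_\chi\ne0$ on $\partial K$ for all $\chi\in V$. Fix one such $V$.

The power sums of the zeros in $K$,
$$P_l(\chi)=\frac1{2\pi i}\int_{\partial K}s^l\,\frac{G_\chi'(s)}{G_\chi(s)}\,ds,$$
are continuous on $V$. In particular, $P_0$ is constant. They are also real-analytic in any finite set of coordinates. Indeed, for each $\eta>0$, the maximum principle shows that the partial sums of $\varphi_\chi$ still converge uniformly on $\mathbb C_{2\eta}$ when those coordinates range over $|\chi(p)|\le p^\eta$.

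Let $m$ be the largest number of distinct zeros of $G_\chi$ in $K$, for $\chi\in V$. We may assume $m\ge1$. Put $W=\det(P_{i+j})_{0\le i,j<m}$. If there are $m$ distinct zeros $s_i$, with multiplicities $e_i$, the Vandermonde factorization gives
$$W=\prod_ie_i\prod_{i<j}(s_i-s_j)^2\ne0 .$$
If there are fewer, then $W=0$.

Where $W\ne0$, maximality of $m$ prevents any zero from splitting under a small perturbation. By symmetry, zeros on the line then stay on it. So it remains to show that $E=\{\chi\in V:W(\chi)=0\}$ is null.

Suppose it is not. By Fubini's theorem, there is $\chi\in E$ such that, for every $n$, the slice of $E$ through $\chi$ in the first $n$ coordinates has positive measure. By analyticity, $W$ vanishes on each corresponding slice of $V$. The union of these slices is dense in $V$, so $W\equiv0$. This contradicts the choice of $m$. ∎
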